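\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cT{{\mathcal T}}
\newcommand\fa{\mathfrak{a}}
\newcommand\dbar{\bar\partial}
\newcommand\pr{{\rm pr}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\PU{PU}
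\renewcommand\Re{\operatorname{Re}}

\numberwithin{equation}{section}

\title[Canonical extensions of projective bundles]
{Canonical extensions of projective bundles: Steinness and flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Greb--Wong conjecture predicts that a canonical extension of a
compact K\"ahler manifold is Stein if and only if the tangent bundle is
nef. We prove it for two classes of manifolds, in every dimension and for
every K\"ahler class. The first consists of all $\bP^1$-bundles over
projective manifolds of maximal Albanese dimension. The second consists
of the projectivizations of direct sums of stable vector bundles, of any
rank, over abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

A K\"ahler class $\alpha$ on a compact complex manifold $X$ lies in
$H^1(X,\Omega^1_X)$, so it defines a bundle of affine spaces
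$Z_{X,\alpha} \to X$ modelled on the cotangent bundle. This is the
\emph{canonical extension}. It is an affine variety when $X$ is a flag
variety, and it is biholomorphic to $(\bC^*)^{2n}$ when $X$ is a complex
torus of dimension $n$. Greb and Wong showed that it is Stein whenever
$\alpha$ contains a metric of non-negative bisectional curvature
\cite{GW}. Their work led to the following conjecture, stated in
\cite[Conj.~1.1]{HP}:

\begin{itemize}
\item If $T_X$ is nef, then $Z_{X,\alpha}$ is Stein.
\item If $Z_{X,\alpha}$ is Stein, then $T_X$ is nef.
\end{itemize}

M\"uller deduced the first implication from a weak form of the
Campana--Peternell conjecture \cite{Muller}, and a proof of that
conjecture is given in the recent preprint \cite{Li}. Further sufficient
conditions for an affine bundle to be Stein are due to Takakura
\cite{Takakura}. The second implication is proved for curves and for many
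surfaces in \cite{GW, HP, Muller}, where one also finds necessary
conditions in higher dimensions.

Projective bundles over an abelian variety are a natural test for the
second implication. Their tangent bundle is nef only if they are
numerically flat. On the other hand, the canonical extension of the base
is Stein, and every affine bundle over a Stein manifold is Stein, however
positive it may be. So the directions coming from the base may hide the
negativity of $T_X$ along a curve. Our first result shows that they cannot
make $Z_{X,\alpha}$ Stein when the fibers are lines. Recall that a
projective manifold has \emph{maximal Albanese dimension} if its Albanese
map is generically finite onto its image.

\begin{thm}\label{thm:line}
Let $Y$ be a projective manifold of maximal Albanese dimension,
$\pi : X \to Y$ a $\bP^1$-bundle, and $\alpha$ a K\"ahler class on $X$.
Then $Z_{X,\alpha}$ is Stein if and only if $T_X$ is nef.
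\end{thm}

No stability assumption is made here, and $X$ need not come from a vector
bundle. Our second result allows fibers of any dimension.

\begin{thm}\label{thm:stable}
Let $Y$ be an abelian variety, and $E$ a direct sum of slope-stable vector
bundles on $Y$, of arbitrary ranks and slopes. Let $\alpha$ be a K\"ahler
class on $X = \bP(E)$. Then $Z_{X,\alpha}$ is Stein if and only if $T_X$
is nef.
\end{thm}

We do not prove the conjecture for all manifolds, nor for all vector
bundles of rank at least $3$ on abelian varieties; see Remark
\ref{rem:limits}.

The basic obstruction is classical: an affine bundle modelled on an ample
bundle over a compact curve $C$ is not Stein. It does not apply when
$\Omega^1_X$ has a trivial quotient along $C$. We show that, for suitable
curves, this quotient comes from the action of an abelian variety $A$.
We then move $C$ by a multivalued map to $A$, chosen so that the class of
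the affine bundle vanishes in the trivial directions. The resulting curve
is usually not closed, but a maximum principle holds on its closure. For
bundles with a section, we first vary the twisting class along a line and
divide by $\bC^*$. For bundles with a rational section, the action of $A$
is obtained from a rigidity property of the indeterminacy scheme (Lemma
\ref{lem:rig}).

Section \ref{sec:tors} gathers general facts and treats flat bundles. The
maximum principle occupies Section \ref{sec:max}, and three obstructions
to Steinness are derived from it in Section \ref{sec:obs}. The two
theorems are proved in Sections \ref{sec:proofline} and
\ref{sec:proofstable}.

\medskip

\noindent
{\bf Notation and conventions.}
Manifolds are complex and connected, and Stein always refers to the
analytic structure. A $\bP^{r-1}$-bundle is locally trivial in the
analytic topology, and $\bP(E)$ is the bundle of lines in $E$. The zero
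bundle is regarded as ample. A class on a singular projective variety is
pseudoeffective if its pullback to a resolution is so.

Throughout, $Y$ is a projective manifold of dimension $d \geq 1$ and of
maximal Albanese dimension. Its finite \'etale covers have the same
properties. The differential $T_Y \to \cO_Y^q$ of the Albanese map is
generically injective. Hence the homomorphism from $\Aut^0(Y)$ to the
Albanese variety has a finite kernel, and $\Aut^0(Y)$ is an abelian
variety.

\section{Torsors and canonical extensions}
\label{sec:tors}

Let $\cE$ be a holomorphic vector bundle on a manifold $N$, and $a$ a
$\dbar$-closed $(0,1)$-form with values in $\cE$. The $\cE$-torsor with
class $[a] \in H^1(N,\cE)$ is the smooth bundle $\cE$, with the complex
structure for which a section $\xi$ is holomorphic when $\dbar \xi = a$.
For any $\theta \in H^1(N,\Omega^1_N)$, K\"ahler or not, we write
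$Z_{N,\theta}$ for the corresponding $\Omega^1_N$-torsor.

We will use the following results of Matsushima and Morimoto \cite{MM}.

\begin{theorem}\label{thm:MM}
\begin{enumerate}
\item[{\rm (i)}] A holomorphic fiber bundle with Stein base and Stein
fiber, whose structure group is a connected complex Lie group, has a Stein
total space.
\item[{\rm (ii)}] If a principal bundle under a connected reductive group
has a Stein total space, then its base is Stein.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:inherit}
Let $\alpha$ be a K\"ahler class on a projective manifold $X$ such that
$Z_{X,\alpha}$ is Stein. Let $f : X' \to X$ be a finite \'etale cover, or
an inclusion $\bP(E_1) \subset \bP(E_1 \oplus E_2) = X$. Then
$Z_{X',f^*\alpha}$ is Stein.
\end{lemma}

\begin{proof}
In the first case, $Z_{X',f^*\alpha}$ is a finite cover of $Z_{X,\alpha}$.
In the second case, let the circle act on $E_2$ by scalars, and represent
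$\alpha$ by an invariant form. Then the circle acts holomorphically on
$Z_{X,\alpha}$. Its fixed locus above $X'$ is a closed submanifold, which
restriction of covectors identifies with $Z_{X',f^*\alpha}$.
\end{proof}

Next, let $\pi : X \to Y$ be a $\bP^{r-1}$-bundle, where $r \geq 2$. We
set
\[ D = c_1(T_{X/Y}), \qquad \ad(X) = \pi_* T_{X/Y}. \]
Thus $\ad(X)$ is the adjoint bundle of the associated principal
$\PGL_r$-bundle, and $T_{X/Y}$ is a quotient of $\pi^* \ad(X)$. We say
that $X$ is \emph{numerically flat} if $\ad(X)$ is nef.

Fix an ample class $H$ on $Y$. By Bogomolov's inequality,
\cite[Thm.~2]{Simpson} and \cite[Thm.~1.18]{DPS}, $X$ is numerically flat
if and only if
\begin{equation}\label{eqn:flat}
\ad(X) \text{ is $H$-semistable and } c_2(\ad(X)) \cdot H^{d-2} \leq 0,
\end{equation}
the inequality being omitted if $d = 1$. Semistable bundles with vanishing
Chern classes carry canonical flat connections, compatible with morphisms
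and tensor products (\cite[Cor.~3.10]{Simpson} and the remarks following
it). So if $X$ is numerically flat, then $\ad(X)$ has a flat connection
which preserves the bracket, and hence $X$ has a flat holomorphic
connection.

\begin{lemma}\label{lem:flat}
Assume that $X$ is numerically flat, and let $\alpha$ be a K\"ahler class
on $X$. There is a K\"ahler class $\beta$ on $Y$ such that $Z_{X,\alpha}$
is Stein if and only if $Z_{Y,\beta}$ is Stein.
\end{lemma}

\begin{proof}
Write $\alpha = \pi^*\beta + cD$, where $c > 0$. Since $\pi_*(D^r) = 0$,
the class $\beta$ is a positive multiple of the fiber integral
$\pi_*(\alpha^r)$, and hence is K\"ahler.

The connection yields a splitting
$\Omega^1_X = \pi^*\Omega^1_Y \oplus \Omega^1_{X/Y}$. The bundle $T_{X/Y}$
is the normal bundle of the horizontal foliation, so it has a holomorphic
connection along the leaves. Thus the component of $D$ in
$H^1(X,\pi^*\Omega^1_Y)$ is zero. The other component is, up to a scalar,
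the class of the torsor of connections on $\det T_{X/Y}$ along the fibers.
This torsor is $P/\GL_{r-1}$, where $P \to Y$ is the principal
$\PGL_r$-bundle of $X$. So $Z_{Y,\beta} \times_Y P$ is a principal
$\GL_{r-1}$-bundle over $Z_{X,\alpha}$, and a principal $\PGL_r$-bundle
over $Z_{Y,\beta}$. Now apply Theorem \ref{thm:MM}.
\end{proof}

This gives the easier half of our theorems, which is also covered by
\cite{Muller}.

\begin{corollary}\label{cor:nef}
The bundle $T_X$ is nef if and only if $Y$ is an abelian variety and $X$
is numerically flat. In that case, every canonical extension of $X$ is
Stein.
\end{corollary}

\begin{proof}
If $T_X$ is nef, then so is $T_Y$. Some $d$ holomorphic $1$-forms on $Y$
have a non-zero wedge product, and this product has no zero as $-K_Y$ is
nef. So $T_Y$ is trivial and $Y$ is an abelian variety. Then $D = -K_X$ is
nef. By Miyaoka's criterion \cite[Thm.~3.1]{Miyaoka}, the pullback of $X$
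to any smooth projective curve is semistable, so that $\ad(X)$ is nef.

Conversely, if $Y$ is abelian and $\ad(X)$ is nef, then $T_X$ is an
extension of a trivial bundle by the nef bundle $T_{X/Y}$. The last
assertion follows from Lemma \ref{lem:flat}, since the canonical
extensions of a torus are Stein \cite[Prop.~2.13]{GW}.
\end{proof}

\section{A maximum principle}
\label{sec:max}

Let $C$ be a smooth projective curve, $A$ an abelian variety (possibly a
point) with Lie algebra $\fa$, and $M = C \times A$. Every
$\tau \in H^0(C,\Omega^1_C) \otimes \fa$ defines a foliation of $M$ by
curves. Its leaves, the \emph{$\tau$-leaves}, are the graphs of the
multivalued maps $c \mapsto a + \int^c \tau$. The closure of a leaf is the
union of its translates by the closure of the group of periods of $\tau$
in $A$. In particular, this closure is a union of leaves, each of which is
dense in it.

Let $\nu_\tau$ be the pullback of the normalized volume form of $A$ under
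the multivalued map $(c,a) \mapsto a - \int^c \tau$. This is a
single-valued, closed, positive form on $M$. For
$\theta \in H^{1,1}(M,\bR)$, we set
\[ \deg_\tau(\theta) = \int_M \theta \wedge \nu_\tau. \]
This number is non-negative if $\theta$ is pseudoeffective, and equals $1$
for the class of $\{c\} \times A$. It vanishes on classes pulled back by a
map which is constant on every $\tau$-leaf.

Represent $\theta$ by an $A$-invariant closed form, also denoted by
$\theta$. Then
\[ \deg_\tau(\theta) = \int_C s_\tau^*\theta, \qquad
\text{where } s_\tau(c) = \Big( c, \int^c \tau \Big). \]
So $\tau \mapsto \deg_\tau(\theta)$ is a real polynomial of degree at most
$2$. Its quadratic part is positive definite if $\theta$ restricts to a
K\"ahler class on $A$. For $v \in \fa$, the contraction $\iota_v \theta$
is a closed $(0,1)$-form by Cartan's formula.

\begin{lemma}\label{lem:crit}
If $\tau$ is a critical point of $\tau \mapsto \deg_\tau(\theta)$, then
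$\iota_v\theta$ vanishes on the $\tau$-leaves for all $v \in \fa$.
\end{lemma}

\begin{proof}
The derivative in the direction $\sigma \otimes v$ is
$2 \Re \int_C \sigma \wedge s_\tau^*(\iota_v\theta)$. The form
$s_\tau^*(\iota_v\theta)$ on $C$ is antiholomorphic. It is therefore zero
if this expression vanishes for every holomorphic $1$-form $\sigma$.
\end{proof}

We say that a vector bundle on $M$ is \emph{$\tau$-positive} if it has a
Hermitian metric whose curvature is positive definite along the
$\tau$-leaves. Tensor products of such bundles are $\tau$-positive.

\begin{lemma}\label{lem:pos}
The following bundles are $\tau$-positive:
\begin{enumerate}
\item[{\rm (i)}] the pullbacks of ample bundles on $C$;
\item[{\rm (ii)}] the line bundles $L$ with $\deg_\tau(L) > 0$;
\item[{\rm (iii)}] the extensions of $\tau$-positive bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An ample bundle on a curve is Griffiths positive \cite{Umemura}.

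(ii) Choose a metric with $A$-invariant Chern form $\theta$. The form
$s_\tau^*\theta$ on $C$ has a positive integral. So it becomes positive
when the metric is multiplied by a suitable function on $C$.

(iii) Multiplying an extension form by $\varepsilon > 0$ does not change
the bundle. As $\varepsilon \to 0$, the curvature of the direct sum metric
converges uniformly to that of the split extension.
\end{proof}

We now come to the main result of this section.

\begin{proposition}\label{prop:max}
Let $T$ be a torsor under a vector bundle $\cE$ on a manifold $N$.
Consider a holomorphic map $g : M \to N$ and an exact sequence of vector
bundles
\[ 0 \longrightarrow \cP \longrightarrow g^*\cE \longrightarrow
\fa^* \otimes \cO_M \longrightarrow 0. \]
Assume that the class of $g^*T$ maps to the class of
$v \mapsto \iota_v\theta$ in $\fa^* \otimes H^1(M,\cO_M)$, where
$\theta \in H^{1,1}(M,\bR)$. Assume also that there exists $\tau$ such
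that:
\begin{enumerate}
\item[{\rm (i)}] $\tau$ is a critical point of
$\tau \mapsto \deg_\tau(\theta)$;
\item[{\rm (ii)}] $\cP$ is $\tau$-positive;
\item[{\rm (iii)}] $g$ is non-constant on some $\tau$-leaf.
\end{enumerate}
Then $T$ is not Stein.
\end{proposition}

\begin{proof}
We may represent the class of $g^*T$ by a form $a$ whose image is exactly
$v \mapsto \iota_v\theta$. By Lemma \ref{lem:crit}, the restriction of $a$
to each leaf takes its values in $\cP$. Let $\Gamma$ be the closure of a
leaf as in (iii); then $g$ is non-constant on every leaf of $\Gamma$.
Choose a metric on $\cP$ as in (ii), and consider the compact set
\[ K_R = \{ \xi \in \cP|_\Gamma : |\xi| \leq R \} \subset g^*T. \]

We claim that for $R \gg 0$, every $\xi_0 \in K_R$ lies on the graph of a
local holomorphic section of $g^*T$ over a leaf, contained in $K_R$. Let
$z$ be a local coordinate on the leaf, taken from a finite atlas of $C$
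and centered at the base point of $\xi_0$. Write $a = b \, d\bar z$ on the
leaf. We look for a local section $\xi$ of $\cP$ with
$\partial_{\bar z} \xi = b$ and $\xi(0) = \xi_0$. Such sections exist, and
we may add to them any holomorphic section of $\cP$ which vanishes at $0$.
If $|\xi_0| < R$, any of them will do.

Suppose that $|\xi_0| = R$. Let $\nabla$ be the Chern connection, and
$\Theta = [\nabla_z,\nabla_{\bar z}]$ its curvature. Then
\[ \partial_z |\xi|^2 =
\langle \nabla_z \xi, \xi \rangle + \langle \xi, b \rangle, \]
\[ \partial_z \partial_{\bar z} |\xi|^2 = |\nabla_z \xi|^2 + |b|^2
+ 2 \Re \langle \nabla_z b, \xi \rangle
- \langle \Theta \xi, \xi \rangle. \]
Take for $\nabla_z\xi(0)$ the multiple of $\xi_0$ which makes the first
expression vanish at $0$. Then $|\nabla_z \xi(0)| \leq |b(0)|$. By
compactness, the second expression at $0$ is at most
$c_1(1+R) - c_2R^2$, where $c_1,c_2 > 0$ do not depend on $\xi_0$ or $R$.
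So it is negative for $R \gg 0$. Finally, by adding to $\xi$ a holomorphic
section which vanishes to order $2$, we may arrange that
$\partial_z^2|\xi|^2$ vanishes at $0$. Then
$|\xi|^2 = R^2 - c_3|z|^2 + o(|z|^2)$ with $c_3 > 0$. This proves the
claim.

If $T$ is Stein, it has a smooth strictly plurisubharmonic function $u$.
Apply the claim at a point where the pullback of $u$ attains its maximum
on $K_R$. On the resulting disc, $u$ is subharmonic with an interior
maximum, and hence constant. So the disc is mapped to a point of $T$.
Thus $g$ is constant on a leaf of $\Gamma$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:max}
Let $X$ be a projective manifold, and $g : M \to X$ a morphism which is an
immersion on each $\{c\} \times A$. Assume that the kernel $\cP$ of
$g^*\Omega^1_X \to \fa^* \otimes \cO_M$ is non-zero, and $\tau$-positive
for every $\tau$. Then no canonical extension of $X$ is Stein.
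\end{corollary}

\begin{proof}
Let $\alpha$ be a K\"ahler class on $X$. Then $\theta = g^*\alpha$ is
K\"ahler on $A$, so that $\deg_\tau(\theta)$ attains its minimum at some
$\tau$. Also, $\deg_\tau(g^*K_X) = \deg_\tau(\det \cP) > 0$, so $g$ is
non-constant on some $\tau$-leaf. Thus Proposition \ref{prop:max} applies
to $Z_{X,\alpha}$.
\end{proof}

\section{Three obstructions}
\label{sec:obs}

\subsection{Negative curves}
\label{subsec:curves}

Let $S$ be a projective manifold of dimension $s \geq 1$, equipped with
ample classes $H_1,\ldots,H_{s-1}$. By a \emph{test curve} we mean the
intersection $C$ of general members of the systems $|m_iH_i|$, where
$0 \ll m_1 \ll \cdots \ll m_{s-1}$; if $s = 1$, then $C = S$. Given a
vector bundle $\cT$ on $S$, we may assume that
$H^0(S,\cT) = H^0(C,\cT|_C)$, by the lemma of Enriques--Severi--Zariski.

We will use the main theorem of \cite{BDPP} in the following form: if a
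line bundle on a projective manifold is not pseudoeffective, then it has
negative degree on the test curves of some smooth birational model $S$
mapping to that manifold, for a suitable choice of the $H_i$.

\begin{lemma}\label{lem:test}
Let $\varphi : \cT \to \cO_S^q$ be a morphism of vector bundles, and $C$ a
test curve such that the kernel of $\varphi|_C$ has an ample dual. Then
$\varphi$ embeds $V = H^0(S,\cT)$ in $\bC^q$. Moreover, $V \otimes \cO_S$
is a subbundle of $\cT$, and its annihilator in $\cT^*$ is ample on $C$.
\end{lemma}

\begin{proof}
Every non-zero subsheaf of the kernel of $\varphi|_C$ has negative degree.
So $V = H^0(C,\cT|_C)$ embeds in $\bC^q$, which shows that
$V \otimes \cO_S$ is a subbundle. Also, every subsheaf of $\cO_C^q$ has
non-positive degree, and is trivial if its degree is zero. Hence a
subbundle of $\cT|_C$ of non-negative degree embeds in $\cO_C^q$, is
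trivial, and lies in $V \otimes \cO_C$. It follows that all non-zero
subbundles of $\cT|_C/(V \otimes \cO_C)$ have negative degree. Its dual is
then ample by Hartshorne's criterion \cite[Thm.~2.4]{Hartshorne}.
\end{proof}

\begin{proposition}\label{prop:curves}
Let $\pi : X \to Y$ be a smooth morphism of projective manifolds, and
$f : S \to X$ a morphism such that $\pi \circ f$ is surjective. Assume
that:
\begin{enumerate}
\item[{\rm (i)}] $f^*\Omega^1_{X/Y}$ is ample on the test curves of $S$;
\item[{\rm (ii)}] the map $H^0(X,T_X) \to H^0(S,f^*T_X)$ is bijective.
\end{enumerate}
If some canonical extension of $X$ is Stein, then $X$ is an abelian
variety.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:test} to the composition
$f^*T_X \to f^*\pi^*T_Y \to \cO_S^q$, whose kernel on a test curve $C$ is
$f^*T_{X/Y}|_C$. By (ii), the Lie algebra $\fa$ of $A = \Aut^0(X)$ embeds
in $\bC^q$. So $A$ has a homomorphism with finite kernel to the Albanese
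variety of $X$, and hence is an abelian variety.

Define $g : C \times A \to X$ by $g(c,a) = a \cdot f(c)$. It is an
immersion on each $\{c\} \times A$. By equivariance and Lemma
\ref{lem:test}, the kernel $\cP$ of
$g^*\Omega^1_X \to \fa^* \otimes \cO$ is the pullback of an ample bundle
on $C$. Corollary \ref{cor:max} now forces $\cP = 0$. So $A$ acts
transitively on $X$.
\end{proof}

\begin{corollary}\label{cor:curves}
\begin{enumerate}
\item[{\rm (i)}] If some canonical extension of $Y$ is Stein, then $Y$ is
an abelian variety.
\item[{\rm (ii)}] If some canonical extension of a $\bP^1$-bundle
$X \to Y$ is Stein, then $T_{X/Y}$ is pseudoeffective.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $S = X = Y$. If (ii) fails, take for $f$ the birational
morphism given by \cite{BDPP}. Then $X$ is an abelian variety, which is
absurd.
\end{proof}

\subsection{Sections}
\label{subsec:sections}

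\begin{proposition}\label{prop:section}
Let $\pi : X \to Y$ be a $\bP^1$-bundle having a section $\Sigma$ whose
normal bundle is not pseudoeffective. Then no canonical extension of $X$
is Stein.
\end{proposition}

\begin{proof}
Assume that $Z_{X,\alpha}$ is Stein. Let $L$ be the conormal bundle of
$\Sigma$, viewed on $Y$; then $B = X \setminus \Sigma$ is an $L$-torsor.
Write $\alpha = \pi^*\beta + c[\Sigma]$. The restriction of $\alpha$ to
$\Sigma$ is the K\"ahler class $\kappa = \beta - c \, c_1(L)$, and its
restriction to $B$ is $\pi^*\beta$. Let $J^1B \to Y$ be the space of
$1$-jets of local sections of $B$. It is a torsor under $J^1L$, which is
an extension of $L$ by $\Omega^1_Y \otimes L$.

We claim that for every $t \in \bR$, the manifold
\[ T_t = J^1B \times_Y Z_{Y,\kappa - t\,c_1(L)} \]
is Stein. Choose local fiber coordinates $w_i$ on $B$, with transitions
$w_i = g_{ij}w_j + b_{ij}$. Let $\sigma$ be a local section of $B$ near
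$y \in Y$, and $0 \neq \ell \in L_y$. The covectors
\[ \lambda_i = d \log(w_i - w_i \circ \sigma \circ \pi) \]
at the point $\sigma(y) + \ell$ of $B$ depend only on $\ell$ and on the
$1$-jet of $\sigma$ at $y$. They satisfy
$\lambda_i - \lambda_j = \pi^* d \log g_{ij}$, and the cocycle
$d \log g_{ij}$ represents a non-zero constant multiple of $c_1(L)$. The
classes $\kappa - t\,c_1(L)$ and $\beta$ differ by a multiple of
$c_1(L)$. So for a suitable constant $\mu \in \bC$, the local formulas
$\xi_i \mapsto \pi^*\xi_i + \mu\lambda_i$ define a holomorphic map over
$Y$,
\[ \Psi : T_t \times_Y L^\times \longrightarrow Z_{B,\pi^*\beta}
\subset Z_{X,\alpha}. \]
Here $L^\times$ denotes the complement of the zero section. The graph of
$\Psi$ is closed in $T_t \times_Y L^\times \times_Y Z_{X,\alpha}$, which
is Stein by Theorem \ref{thm:MM} (i). So $T_t \times_Y L^\times$ is Stein.
As it is a principal $\bC^*$-bundle over $T_t$, the claim follows from
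Theorem \ref{thm:MM} (ii).

By \cite{BDPP}, there is a birational morphism $f : S \to Y$ such that
$f^*L$ has positive degree on a test curve $C$. Let $A = \Aut^0(Y)$, and
define $g : C \times A \to Y$ by $g(c,a) = a \cdot f(c)$. By Lemma
\ref{lem:test}, the kernel $\cP_0$ of
$g^*\Omega^1_Y \to \fa^* \otimes \cO$ is the pullback of an ample bundle
on $C$. Set
\[ k(\tau) = \deg_\tau(g^*\kappa), \qquad l(\tau) = \deg_\tau(g^*L). \]
These are polynomials of degree at most $2$. The quadratic part of $k$ is
positive definite, and $l(0) > 0$. So the function $k - \log l$ attains
its minimum on the open set $\{ l > 0 \}$, at a point $\tau$. With
$t = 1/l(\tau)$, this point is critical for $k - t\,l$.

Now $T_t$ is a torsor under $J^1L \oplus \Omega^1_Y$. The pullback of this
bundle by $g$ maps onto $\fa^* \otimes \cO$, with kernel
$g^*J^1L \oplus \cP_0$. This kernel is an iterated extension of copies of
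$g^*L$, $\cP_0 \otimes g^*L$ and $\cP_0$. Since $l(\tau) > 0$, it is
$\tau$-positive by Lemma \ref{lem:pos}, and $g$ is non-constant on some
$\tau$-leaf. Proposition \ref{prop:max}, with
$\theta = g^*(\kappa - t\,c_1(L))$, shows that $T_t$ is not Stein. This
contradicts the claim.
\end{proof}

\subsection{Rational sections}
\label{subsec:rational}

Let $\pi : X \to Y$ be a $\bP^1$-bundle, and $\Sigma \subset X$ a prime
divisor of degree $1$ over $Y$ which is not a section. Then
$E = \pi_*\cO_X(\Sigma)$ has rank $2$, and
$X \simeq \bP(E^*) \simeq \bP(E)$. The equation of $\Sigma$ is a section
$s$ of $E$, whose zero scheme $W$ is non-empty of pure codimension $2$.
Denote by $I$ the ideal of $W$, and set $\Lambda = \det E$. Then $\Sigma$
is the blow-up of $I$. Its exceptional divisor $e$ fits in an exact
sequence of vector bundles
\begin{equation}\label{eqn:blowup}
0 \longrightarrow \cO_\Sigma(e) \stackrel{s}{\longrightarrow}
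\pi^*E|_\Sigma \longrightarrow \cO_\Sigma(\Sigma) \longrightarrow 0,
\end{equation}
where the subbundle is the tautological one. In particular, omitting
pullbacks from the notation,
\begin{equation}\label{eqn:classes}
\Sigma|_\Sigma = \Lambda - e, \qquad D|_\Sigma = \Lambda - 2e.
\end{equation}

A vector field $v$ on $Y$ lifts to
$\Sigma \setminus e \simeq Y \setminus W$. We say that $v$ is
\emph{bounded} if this lift has bounded norm for a Hermitian metric on
$X$. The following rigidity property relies on the compactness of $Y$.

\begin{lemma}\label{lem:rig}
Every bounded holomorphic vector field on $Y$ preserves the scheme $W$.
\end{lemma}

\begin{proof}
Let $v$ be bounded, and $(\phi_r)_{r \in \bR}$ the flow of its real part.
We first show that $\phi_r$ preserves the integral closure $\bar I$ of
$I$.

Locally on $Y$, we have $s = (f_1,f_2)$, and $\Sigma$ is the closure of
the graph of $h = [f_1:f_2]$. By assumption, $dh(v)$ is locally bounded
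for the Fubini--Study metric. Almost all orbit segments of the flow avoid
$W$. So the distance between $h \circ \phi_r$ and $h$ is $O(|r|)$,
uniformly on the members of a finite open cover of $Y$. Fix a small $r$,
and a resolution $Y' \to Y$ on which $I$ and $\phi_r^*I$ define divisors
$e_0$ and $e_r$. Above each member of the cover, $h$ and $h \circ \phi_r$
become morphisms to $\bP^1$, and they are close enough to be homotopic.
They pull $\cO(1)$ back to $\cO(-e_0)$ and $\cO(-e_r)$. So the exceptional
divisor $e_0 - e_r$ has degree zero on all contracted curves, and hence is
zero by the negativity lemma. Thus $\phi_r^*\bar I = \bar I$.

Let $A'$ be the neutral component of the stabilizer of $\bar I$ in
$\Aut^0(Y)$. This is an abelian variety, and $v \in \Lie(A')$. It
preserves each irreducible component of the support of $W$. We show that
it preserves $I$.

Let $w \in W$, and let $o_w : A' \to Y$ be its orbit map. The
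normalization $\widehat\Sigma$ of $\Sigma$ is the normalized blow-up of
$\bar I$. So $A'$ acts on $\widehat\Sigma$ and preserves the divisor $e$.
As $\Sigma$ contains the fiber $\pi^{-1}(w)$, we may choose two points of
$\widehat\Sigma$ above distinct points of this fiber. The equivariant line
bundle $\cO(e)$ becomes trivial on $A'$ under each of their orbit maps.
Thus (\ref{eqn:blowup}) yields two sections of $o_w^*E$ which are linearly
independent at the origin. It follows that $o_w^*\Lambda$ has a non-zero
section.

Now let $w$ be a general point of a component $W_0$ of the support of $W$,
and $U$ a small germ of smooth surface transverse to $W_0$ at $w$. Let
$m : A' \times U \to Y$ be the action map. The zero scheme $W'$ of $m^*s$
is a local complete intersection supported on $A' \times \{w\}$. So the
projection $p : W' \to A'$ is finite and flat, of some degree $n$. The
vector bundle $\cQ = p_*\cO_{W'}$ is a quotient of the trivial bundle with
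fiber $\cO_{U,w}/\mathfrak{m}_w^N$, for $N \gg 0$. The relative dualizing
sheaf of $p$ is $m^*\Lambda|_{W'}$, so that
$\cQ^* \simeq p_*(m^*\Lambda|_{W'})$. Filtering by the powers of
$\mathfrak{m}_w$, we obtain
\[ -c_1(\cQ) = c_1(\cQ) + n \, c_1(o_w^*\Lambda). \]
Both $\det \cQ$ and $o_w^*\Lambda$ have non-zero sections, and hence
$c_1(\cQ) = 0$. So the map from $A'$ to the Grassmannian defined by the
quotient $\cQ$ is constant. In other words, $a^*I$ and $I$ have the same
restriction to $U$, for every $a \in A'$.

Near a general point of $W_0$, write $Y$ as a product $W_0 \times U$. The
subschemes defined by $I$ and $a^*I$ are finite and flat over $W_0$, with
the same fibers, and hence coincide there. Since neither has embedded
components, $a^*I = I$.
\end{proof}

\begin{proposition}\label{prop:rational}
With the above notation, assume that $\Lambda^{-1}$ is pseudoeffective.
Then no canonical extension of $X$ is Stein.
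\end{proposition}

\begin{proof}
Let $A$ be the neutral component of the stabilizer of $W$ in $\Aut^0(Y)$.
It acts on $\Sigma$. Resolving the Nash blow-up, we obtain an equivariant
resolution $f : S \to \Sigma$ such that $f^*\Omega^1_\Sigma$ is locally
free modulo torsion. Denote this equivariant vector bundle by $\cT^*$. We
have an exact sequence of vector bundles
\[ 0 \longrightarrow \cN \longrightarrow f^*\Omega^1_X \longrightarrow
\cT^* \longrightarrow 0. \]
The line bundle $\cN$ receives a non-zero map from
$f^*\cO_\Sigma(-\Sigma)$. So by (\ref{eqn:classes}), its class is
$e - \Lambda + R$, where $R$ is effective.

A section of $\cT \subset f^*T_X$ projects to a vector field on $Y$, since
$S \to Y$ is birational. It is the lift of this field, which is therefore
bounded. So Lemma \ref{lem:rig} yields $H^0(S,\cT) = \fa$. The map
$\cT \to \cO_S^q$ is generically injective. Hence, by Lemma
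\ref{lem:test}, the annihilator of $\fa$ in $\cT^*$ is ample on a test
curve $C$. We may assume that $C$ is not contained in the support of
$e + R$, nor in the preimage of the polar set of a closed positive current
in $-c_1(\Lambda)$.

Define $g : C \times A \to \Sigma \subset X$ by $g(c,a) = a \cdot f(c)$.
The kernel $\cP$ of $g^*\Omega^1_X \to \fa^* \otimes \cO$ is an extension
of the pullback of an ample bundle on $C$ by the pullback of $\cN$. On
$C \times A$, the classes $-\Lambda$ and $R$ are pseudoeffective. The
invariant divisor $e$ meets $C$, so it becomes a non-empty sum of fibers
$\{c\} \times A$. Thus $\deg_\tau(\cN) > 0$ for every $\tau$. We conclude
by Lemma \ref{lem:pos} and Corollary \ref{cor:max}.
\end{proof}

\section{Proof of Theorem \ref{thm:line}}
\label{sec:proofline}

In view of Corollary \ref{cor:nef}, we assume that $Z_{X,\alpha}$ is Stein
and show that $X$ is numerically flat and $Y$ abelian. The class
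$D = c_1(T_{X/Y})$ is pseudoeffective by Corollary \ref{cor:curves}. As in
Nakayama's study of bundles of rank $2$ \cite[IV.4]{Nakayama}, we use its
divisorial Zariski decomposition \cite{Boucksom, Nakayama}:
\begin{equation}\label{eqn:zariski}
D = P + \sum_i a_i \Sigma_i.
\end{equation}
Here the $\Sigma_i$ are finitely many prime divisors, $a_i > 0$, and $P$
is a pseudoeffective class whose restriction to every prime divisor is
pseudoeffective. We call a prime divisor \emph{horizontal} if it dominates
$Y$.

\begin{lemma}\label{lem:horizontal}
The class $D|_\Sigma$ is pseudoeffective for every horizontal prime
divisor $\Sigma$.
\end{lemma}

\begin{proof}
Assume that $D|_\Sigma$ is not pseudoeffective. By (\ref{eqn:zariski}), we
have $D = P' + a\Sigma$, where $a \geq 0$ and both $P'$ and $P'|_\Sigma$
are pseudoeffective. Intersecting with a general fiber gives
$a \deg(\Sigma/Y) \leq 2$.

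The natural map $T_{X/Y}|_\Sigma \to \cO_\Sigma(\Sigma)$ is non-zero. Its
divisor of zeros $e$ is empty if and only if $\Sigma$ is \'etale over $Y$.
Since $\Sigma|_\Sigma = D|_\Sigma + e$, we obtain
\begin{equation}\label{eqn:adjunction}
(1-a) \, D|_\Sigma = P'|_\Sigma + a \, e.
\end{equation}
The right-hand side is pseudoeffective, and hence $a \geq 1$.

Suppose that $e = 0$. The base change of $X$ by the finite \'etale cover
$\Sigma \to Y$ has a section whose normal bundle has class $D|_\Sigma$.
This contradicts Lemma \ref{lem:inherit} and Proposition
\ref{prop:section}.

So $e \neq 0$, and the right-hand side of (\ref{eqn:adjunction}) is
non-zero. Thus $a > 1$. It follows that $\deg(\Sigma/Y) = 1$ and that
$-D|_\Sigma$ is pseudoeffective. We are now in the setting of Subsection
\ref{subsec:rational}. By (\ref{eqn:classes}), the direct image of
$-D|_\Sigma$ on $Y$ is $-c_1(\Lambda)$, which is therefore
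pseudoeffective. This contradicts Proposition \ref{prop:rational}.
\end{proof}

\medskip \noindent
{\bf End of the proof of Theorem \ref{thm:line}.}
We check the criterion (\ref{eqn:flat}). Let $H$ be an ample class on $Y$,
and $h = \pi^*H$.

Assume that $\ad(X)$ is not $H$-semistable. As it is an orthogonal bundle
of rank $3$, its maximal destabilizing subsheaf is an isotropic line
bundle $L$, with $L \cdot H^{d-1} > 0$. Outside a subset of codimension
$2$ in $Y$, it consists of the vertical vector fields which vanish to
order $2$ along a section. Let $\Sigma$ be the closure of this section.
Outside the same subset, we have
$L = T_{X/Y}(-2\Sigma)|_\Sigma = T_{X/Y}^{-1}|_\Sigma$. So
$D \cdot \Sigma \cdot h^{d-1} = - L \cdot H^{d-1} < 0$, contrary to Lemma
\ref{lem:horizontal}.

Next, let $d \geq 2$. We have $D^2 = -\pi^*c_2(\ad(X))$. Let $\gamma$ be a
product of $d-1$ nef classes on $X$. Then
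$P \cdot \Gamma \cdot \gamma \geq 0$ for every prime divisor $\Gamma$, and
hence $P \cdot D \cdot \gamma \geq 0$. Also,
$D \cdot \Sigma_i \cdot \gamma \geq 0$ if $\Sigma_i$ is horizontal. If
$\Sigma_i$ is not horizontal, it is the preimage of a divisor of $Y$, and
$D \cdot \Sigma_i \cdot h^{d-1} > 0$. Since
\[ 0 = D^2 \cdot h^{d-1} = P \cdot D \cdot h^{d-1}
+ \sum_i a_i \, D \cdot \Sigma_i \cdot h^{d-1}, \]
all the $\Sigma_i$ are horizontal. Therefore $D^2 \cdot \gamma \geq 0$ for
every $\gamma$ as above. Taking for $\gamma$ the product of $h^{d-2}$ and
an ample class, we get $c_2(\ad(X)) \cdot H^{d-2} \leq 0$.

So $X$ is numerically flat. By Lemma \ref{lem:flat}, some canonical
extension of $Y$ is Stein. Hence $Y$ is an abelian variety by Corollary
\ref{cor:curves}. \qed

\section{Proof of Theorem \ref{thm:stable}}
\label{sec:proofstable}

In this section, $Y$ is an abelian variety. We first consider a vector
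bundle $E$ of rank $r$, with a Hermite--Einstein metric relative to a
K\"ahler form $\omega$ on $Y$. We assume that the closure of its holonomy
group is connected and acts irreducibly.

Let $K$ be the image of this closure in $\PU(r)$. It is connected and
semisimple, by Schur's lemma. The restricted holonomy group of $\bP(E)$ is
a connected normal Lie subgroup of $K$, and hence is closed. The quotient
of $K$ by this subgroup has a dense abelian subgroup, since $\pi_1(Y)$ is
abelian; so it is trivial. Thus the holonomy group of $\bP(E)$ is exactly
$K$.

Let $G$ be the complexification of $K$. The holonomy bundle yields a
holomorphic principal $G$-bundle $P_G \to Y$. Choose a Borel subgroup
$B \subset G$, and let $p : \cF = P_G/B \to Y$ be the flag bundle. Each
real weight $\mu$ of $B$ defines a class $D_\mu \in H^{1,1}(\cF,\bR)$,
which is the class of the associated line bundle when $\mu$ is a
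character.

The next lemma is a Bochner-type argument. For closely related statements,
see \cite{CDP} and \cite[Thm.~1.1]{HP19}.

\begin{lemma}\label{lem:weights}
If $\mu \neq 0$, then $D_\mu$ is not pseudoeffective.
\end{lemma}

\begin{proof}
The connection splits $T_\cF$ into vertical and horizontal parts. It
yields a closed representative $\theta_\mu = \theta^v_\mu + \theta^h_\mu$
of $D_\mu$. Here $\theta_\mu^v$ is $K$-invariant on each fiber, and
$\theta_\mu^h$ is the pairing of $\mu$ with the curvature. The
Hermite--Einstein equation gives
$\theta^h_\mu \wedge p^*\omega^{d-1} = 0$. Choose a weight $\rho$ such
that $\theta^v_\rho$ is positive, and let $m = \dim G/B$. The form
\[ \Xi = \theta_\rho^m \wedge p^*\omega^{d-1}
= (\theta^v_\rho)^m \wedge p^*\omega^{d-1} \]
is closed and positive, and $\theta_\mu \wedge \Xi = 0$.

Let $\Theta$ be a closed positive current in $D_\mu$. The positive measure
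$\Theta \wedge \Xi$ has mass zero, and it is proportional to the trace of
$\Theta$ on the horizontal spaces. By positivity, it follows that
$\iota_u\Theta = 0$ for every smooth horizontal vector field $u$. By
Cartan's formula, $\Theta$ is invariant under the flows of these fields.
So it is also annihilated by their transforms under the group generated by
these flows. This group is transitive on $\cF$, since the holonomy group
$K$ is transitive on $G/B$. By the orbit theorem \cite{Sussmann}, these
transforms span every tangent space of $\cF$. Hence $\Theta = 0$.
Restricting $D_\mu$ to a fiber, we obtain $\mu = 0$.
\end{proof}

\begin{proposition}\label{prop:irreducible}
With the above assumptions, let $r \geq 2$. Then no canonical extension of
$X = \bP(E)$ is Stein.
\end{proposition}

\begin{proof}
The highest weight line defines a morphism $f_0 : \cF \to X$ over $Y$. The
bundle $f_0^*T_{X/Y}$ is associated with the $B$-module
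$\Hom(\ell,\bC^r/\ell)$, where $\ell$ is that line. The weights of this
module are non-empty sums of negatives of simple roots. Let
$L_1,\ldots,L_k$ be the line bundles on $\cF$ associated with the
negatives of the simple roots.

Let $S_0 \to \cF$ be the bundle of rank one quotients of
$L_1 \oplus \cdots \oplus L_k$. If $\cO_{S_0}(1)$ were pseudoeffective,
then decomposing the symmetric powers of this sum would show that some
convex combination of the $c_1(L_i)$ is pseudoeffective. This is excluded
by Lemma \ref{lem:weights}. So by \cite{BDPP}, there is a birational
morphism $S \to S_0$ such that $\cO(1)$ has negative degree on the test
curves of $S$. Each $L_i$ has a non-zero map to $\cO(1)$, and hence has
negative degree on these curves too. Thus the composite morphism
$f : S \to X$ satisfies condition (i) of Proposition \ref{prop:curves}. In
particular, $H^0(S,f^*T_{X/Y}) = 0$.

We now check condition (ii). A vector field on $X$ which vanishes on
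$f(S)$ is vertical. It is zero, since a Hermite--Einstein bundle with
irreducible holonomy is simple. For surjectivity, note that
$H^0(S,f^*T_X) = H^0(Y,p_*f_0^*T_X)$. The exact sequence
\[ 0 \longrightarrow p_*f_0^*T_{X/Y} \longrightarrow p_*f_0^*T_X
\longrightarrow T_Y \longrightarrow 0 \]
is the pushout of the Atiyah sequence of $P_G$ under the map
$\ad(P_G) \to p_*f_0^*T_{X/Y}$. This map is associated with the morphism
of $G$-modules
\[ \Lie(G) \longrightarrow H^0(G/B, f_0^*T_{\bP^{r-1}}). \]
That morphism is injective, because the highest weight orbit is
irreducible and spans $\bP^{r-1}$. It has an equivariant retraction, since
$G$ is linearly reductive. So every vector field on $Y$ which lifts to
$p_*f_0^*T_X$ also lifts to an invariant vector field on $P_G$, and hence
to a vector field on $X$. As $H^0(S,f^*T_{X/Y}) = 0$, this proves (ii).
Since $X$ is not an abelian variety, Proposition \ref{prop:curves} gives
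the result.
\end{proof}

\medskip \noindent
{\bf End of the proof of Theorem \ref{thm:stable}.}
We may assume that $E$ has rank at least $2$. By Corollary \ref{cor:nef},
it suffices to show that $X$ is numerically flat if $Z_{X,\alpha}$ is
Stein. Lemma \ref{lem:inherit} allows us to replace $Y$ with a finite
\'etale cover.

Each stable summand of $E$ has a Hermite--Einstein metric \cite{UY}.
Passing to a cover, we may assume that the closures of their holonomy
groups are connected. We decompose the holonomy representations into
irreducible ones. Then $E$ becomes a direct sum of bundles $E_i$ of the
kind considered above. By Lemma \ref{lem:inherit} and Proposition
\ref{prop:irreducible}, each $E_i$ is a line bundle.

By Lemma \ref{lem:inherit} and Theorem \ref{thm:line}, each
$\bP(E_i \oplus E_j)$ has a nef tangent bundle. So its two obvious
sections have nef normal bundles, that is, $E_i \otimes E_j^{-1}$ is
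numerically trivial. Thus $\ad(X)$ is a sum of numerically trivial line
bundles, and hence is nef. \qed

\begin{remark}\label{rem:limits}
The assumption on $E$ in Theorem \ref{thm:stable} is used in two ways.
Direct summands give closed submanifolds of $Z_{X,\alpha}$, and the
reductivity of $G$ extends sections of $f^*T_X$ to vector fields on $X$.
Neither is available for a non-split extension. In rank $2$, Propositions
\ref{prop:section} and \ref{prop:rational} take their place. We have no
such substitute in higher rank.
\end{remark}

\end{document}
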